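\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NN}{\mathbb N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\setlist[enumerate]{leftmargin=*,itemsep=2pt}

\begin{document}
\begin{frontmatter}
\title{Universal compact semilattices and the dominating number}
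\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least weight of a compact semilattice containing every
compact metrizable semilattice is the dominating number \(\dd\). The same
cardinal answers the corresponding form of Ulam's question on universal
compact semigroups. It is also the least weight of a test object for a
Peter--Weyl theorem for compact semilattices, and for computing Bohr
compactifications of discrete semilattices. Lawson showed that the unit
interval is not such a test object. We show that no compact metrizable
semigroup is: for each one there is a distributive lattice on the Hilbert
cube with only constant continuous semilattice homomorphisms into it.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The Peter--Weyl theorem provides compact groups with a countable list of
test objects. Continuous homomorphisms into the unitary groups separate
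the points of any compact group, and \(\prod_nU(n)\) contains a copy of
every compact metrizable group. For compact semilattices in which each
point has a neighbourhood base of subsemilattices, the interval
\(([0,1],\min)\) plays the same role \cite{Lawson69,GHK03}. This fails for
general compact semilattices. Lawson constructed nontrivial ones all of
whose continuous homomorphisms into the interval are constant
\cite{Lawson70}, and Gierz found such a semilattice on the Hilbert cube
\cite{Gierz87}.

These examples rule out the interval and the closed subsemilattices of its
powers. They leave open whether some other compact metrizable semilattice,
or countably many of them, can serve as test objects. The problem has two
further forms. Ulam asked whether there is a universal compact semigroup
\cite{Ulam60}. Cardinality prevents one semigroup from containing all
compact semigroups, so the question is what it takes to contain the
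metrizable ones. Hart and Kunen studied \emph{adequate} compact structures,
those from which the Bohr compactifications of a whole class of discrete
structures can be computed \cite{HK99}. The circle is adequate for abelian
groups, whereas Lawson's examples prevent the interval from being adequate
for semilattices.

In each form, a solution of weight \(\cc=2^{\aleph_0}\) is obtained by
taking the product of all metrizable candidates. We determine the least
possible weight. Let \(\dd\) be the least size of a family of functions
\(\NN\to\NN\) such that every function is eventually dominated by a member
of the family.

\begin{theorem}[Weight characterization]\label{thm:main}
For an infinite cardinal \(\kappa\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\kappa\geq\dd\).
\item Some compact semigroup of weight at most \(\kappa\) contains a copy
of every compact metrizable semigroup.
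\item Some compact semilattice of weight at most \(\kappa\) contains a copy
of every compact metrizable semilattice.
\item There is a compact semilattice \(T\) of weight at most \(\kappa\)
such that the continuous homomorphisms into \(T\) separate the points of
every compact semilattice.
\item Some compact semilattice of weight at most \(\kappa\) is adequate for
every discrete semilattice.
\item Some compact semigroup of weight at most \(\kappa\) is adequate for
the free semilattice on a countably infinite set.
\end{enumerate}
\end{theorem}

Since \(\dd\) is uncountable, none of these objects can be metrizable.
Whether they can have weight \(\aleph_1\) is independent of ZFC, and so is
whether they can have weight less than \(\cc\); see \cite{Blass10} for the
possible values of \(\dd\). We claim no priority for the bare nonexistence
of a universal object among unrestricted compact metrizable semigroups.
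The contributions here are the semilattice case and the exact cardinal.

The proof has three parts. The lower bound comes from lattices of Lipschitz
functions on products of expander graphs. For semigroups, the upper bound
comes from monoids of nonexpansive maps indexed by the functions
\(\NN\to\NN\). These monoids are not commutative, and the last part repairs
this: all closed subsemilattices of a given compact metrizable monoid embed
into a single compact metrizable semilattice.

The lower bound holds in a stronger form, which extends the theorems of
Lawson and Gierz from the interval to arbitrary targets of small weight.

\begin{theorem}\label{thm:lower}
Let \(T\) be a compact semigroup of weight less than \(\dd\); for example,
let \(T\) be metrizable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a compact distributive lattice \(\Lambda\), homeomorphic to
the Hilbert cube, such that every continuous homomorphism from
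\((\Lambda,\vee)\) or \((\Lambda,\wedge)\) into \(T\) is constant. It can
be taken to be a sublattice of an \(L^1\) space.
\item \(T\) is not adequate for the free semilattice on a countably
infinite set.
\end{enumerate}
Moreover, no compact lattice of weight less than \(\dd\) is adequate for
the free distributive lattice on a countably infinite set.
\end{theorem}

For lattice embeddings and lattice homomorphisms we obtain only this lower
bound. We do not know whether weight \(\dd\) suffices in that setting.

Section~\ref{sec:prelim} collects the conventions and the facts on
pseudometrics that we need. Theorem~\ref{thm:lower} is proved in
Section~\ref{sec:lower}. Sections~\ref{sec:monoids}
and~\ref{sec:semilattice} contain the two embedding theorems, and
Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.
The appendix shows that the lattices \(\Lambda\) have no nontrivial extreme
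points and no proper convex neighbourhoods.

\section{Preliminaries}\label{sec:prelim}

Compact spaces are Hausdorff, and semigroups are nonempty. The operations
of a compact semigroup or compact lattice are jointly continuous. A
\emph{semilattice} is a commutative idempotent semigroup. A \emph{copy} of
a compact semigroup is its image under an injective continuous
homomorphism. We write \(S^1\) for \(S\) with a new isolated identity
adjoined, and \(\NN=\{0,1,\ldots\}\). The free semilattice on a set \(V\)
consists of the nonempty finite subsets of \(V\), with union as the
operation.

\begin{definition}\label{def:adequate}
Let \(X\) be a discrete semigroup, let \(T\) be a compact semigroup, and
let
\[
 e:X\longrightarrow T^{\Hom(X,T)},\qquad e(x)=(\gamma(x))_\gamma.
\]
Then \(T\) is \emph{adequate} for \(X\) if every homomorphism from \(X\)
into a compact semigroup has the form \(\pi\circ e\), where \(\pi\) is a
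continuous homomorphism on \(\overline{e(X)}\). Adequacy of a compact
lattice for a discrete lattice is defined in the same way, using lattice
homomorphisms.
\end{definition}

Thus adequacy means that \(\overline{e(X)}\) is the Bohr compactification
of \(X\).

We use three standard properties of \(\dd\) \cite{Blass10}. It satisfies
\(\aleph_1\leq\dd\leq\cc\). If \(\mathcal G\subseteq\NN^\NN\) and
\(|\mathcal G|<\dd\), then there is \(N\in\NN^\NN\) such that
\begin{equation}\label{eq:undominated}
 \{n:N(n)>g(n)\}\text{ is infinite}\qquad(g\in\mathcal G).
\end{equation}
Finally, there is \(\mathcal D\subseteq\NN^\NN\) of size \(\dd\) such that
every function is dominated at \emph{every} argument by some member of
\(\mathcal D\). To obtain it, close an eventually dominating family under
the addition of constants.

A pseudometric \(\rho\) on a semigroup is \emph{subadditive} if
\[
 \rho(ab,a'b')\leq\rho(a,a')+\rho(b,b').
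\]
Equivalently, all left and right translations are nonexpansive. Finite
maxima of subadditive pseudometrics are subadditive, and so are their
pullbacks along homomorphisms. In a semilattice \(a_1=a_1^q\), and hence
\begin{equation}\label{eq:idempotent}
 \rho(a_1\cdots a_q,\,a_1)\leq\sum_{i=1}^q\rho(a_i,a_1).
\end{equation}
Let \(c(\rho,\delta)\) denote the least number of sets of
\(\rho\)-diameter at most \(\delta\) needed to cover the space. This number
is finite for a continuous pseudometric on a compact space.

The next lemma is classical; compare \cite{HM66}.

\begin{lemma}\label{lem:pseudo}
Let \(T\) be a compact semigroup of weight at most \(\kappa\), where
\(\kappa\) is infinite. There is a family \(\RR\) of at most \(\kappa\)
continuous subadditive pseudometrics on \(T\) that separates points and is
closed under finite maxima. Continuous homomorphisms onto compact
metrizable semigroups separate the points of \(T\). If \(T\) is metrizable,
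it has a compatible subadditive metric bounded by \(1\).
\end{lemma}
\begin{proof}
For continuous \(f:T\to[0,1]\), put
\[
 \rho_f(a,b)=\max_{u,v\in T^1}|f(uav)-f(ubv)|.
\]
This pseudometric is continuous because \(T^1\) is compact. Translations
are nonexpansive for it, and \(|f(a)-f(b)|\leq\rho_f(a,b)\leq1\). Choose at
most \(\kappa\) functions \(f\) that separate points, and let \(\RR\)
consist of the finite maxima of the corresponding \(\rho_f\).

For \(\rho\in\RR\), the relation \(\rho(a,b)=0\) is a congruence whose
quotient is a compact metric semigroup. These quotients separate points.
If \(\RR=\{\rho_1,\rho_2,\ldots\}\), then \(\sum_n2^{-n}\rho_n\) is a
continuous subadditive metric, which is compatible by compactness.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let \(T\) and \(\RR\) be as in Lemma~\ref{lem:pseudo}. Let \(I\) be
nonempty, let \(Z\subseteq T^I\) be closed, and let \(\pi\) be a continuous
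map from \(Z\) into a normed space. For \(\varepsilon>0\), there are
\(\rho\in\RR\), a nonempty finite set \(J\subseteq I\), and \(\delta>0\)
such that
\[
 \max_{i\in J}\rho(z_i,z_i')\leq\delta
 \quad\Longrightarrow\quad
 \|\pi(z)-\pi(z')\|<\varepsilon\qquad(z,z'\in Z).
\]
\end{lemma}
\begin{proof}
The pairs with \(\|\pi(z)-\pi(z')\|\geq\varepsilon\) form a compact set
disjoint from the diagonal. This set is covered by the open sets
\(\{(z,z'):\rho(z_i,z_i')>\delta\}\), where \(\rho\in\RR\), \(i\in I\) and
\(\delta>0\). Choose a finite subcover. Take the maximum of its
pseudometrics, the set of its indices, and the least of its numbers
\(\delta\).
\end{proof}

We also need the existence of expander graphs \cite{HLW06}: there are an
integer \(d\geq3\), a number \(\gamma>0\), and connected \(d\)-regular
finite graphs \(G\) with arbitrarily many vertices such that
\[
 \gamma\sum_{v\in G}|f(v)-\mathbb Ef|^2
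 \leq\sum_{\{u,v\}\text{ edge}}|f(u)-f(v)|^2
\]
for all real functions \(f\) on \(G\). Expectations and variances refer to
the uniform measure on the vertices. We fix \(d\) and \(\gamma\), call such
graphs \emph{expanders}, and put \(K=d/(2\gamma)\). An expander has
\(d|G|/2\) edges, so
\begin{equation}\label{eq:poincare}
 |f(u)-f(v)|\leq a\text{ on all edges}
 \quad\Longrightarrow\quad\Var f\leq Ka^2.
\end{equation}
For \(n\geq1\), at most \(1+d+\cdots+d^{n-1}\leq d^n\) vertices lie at
distance less than \(n\) from a given vertex. Neither estimate depends on
the size of the graph.

\section{Lattices of Lipschitz functions}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We associate a compact lattice
with any sufficiently fast-growing sequence of expanders. A covering lemma
then shows that, if the graphs are large compared with the covering numbers
of \(T\), homomorphisms into \(T\) cannot distinguish the top of this
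lattice from its bottom.

\subsection{The construction}

Let \((\Omega_n)_{n\geq1}\) be expanders with \(|\Omega_n|\geq nd^n\). Give
\(\Omega=\prod_n\Omega_n\) the product \(\mu\) of the uniform probability
measures. For \(x\in\Omega\) and \(u\in\Omega_n\), let \(x^{n,u}\) be
obtained from \(x\) by replacing its \(n\)th coordinate with \(u\). Define
\(\Lambda\) to be the set of \(f\in L^1(\mu)\) with \(0\leq f\leq1\) such
that, for every \(n\) and every edge \(\{u,v\}\) of \(\Omega_n\),
\begin{equation}\label{eq:lipschitz}
 |f(x^{n,u})-f(x^{n,v})|\leq\frac1n\qquad\text{for almost every }x.
\end{equation}
This condition does not depend on the representative of \(f\), because each
event \(x_n=u\) has positive measure. Compactness of \(\Lambda\) is an
instance of the concentration of Lipschitz functions under a spectral gap,
which goes back to Gromov and Milman \cite{GM83}.

For a nonempty set \(A\subseteq\Omega_n\), put
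\[
 \theta_n(A)(x)=\max\Bigl\{0,\,1-\frac{\dist(x_n,A)}n\Bigr\}.
\]
Then \(\theta_n(A)\in\Lambda\). The definition and the bound on the size of
balls give
\begin{equation}\label{eq:theta}
 \theta_n(A\cup B)=\theta_n(A)\vee\theta_n(B),\qquad
 \theta_n(\Omega_n)=1,\qquad
 \|\theta_n(A)\|_1\leq\frac{d^n|A|}{|\Omega_n|}.
\end{equation}

\begin{lemma}\label{lem:compact}
The set \(\Lambda\) is a compact convex sublattice of \(L^1(\mu)\),
homeomorphic to the Hilbert cube. The map \(f\mapsto1-f\) is a
homeomorphism of \(\Lambda\) that interchanges joins and meets.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:lipschitz} is preserved by maxima, minima, convex
combinations, the map \(f\mapsto1-f\), and almost everywhere limits. Thus
\(\Lambda\) is a closed convex sublattice with the stated symmetry. The
lattice operations are continuous in \(L^1\).

Let \(E_n\) be the conditional expectation on the first \(n\) coordinates,
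and let \(f\in\Lambda\). Integrating \eqref{eq:lipschitz} over the later
coordinates shows that \(E_nf\) varies by at most \(1/n\) along each edge
of \(\Omega_n\) when \(x_1,\ldots,x_{n-1}\) are fixed. Its mean over
\(x_n\) is \(E_{n-1}f\). By \eqref{eq:poincare},
\[
 \|E_nf-E_{n-1}f\|_2^2\leq K/n^2.
\]
These differences are orthogonal, and \(E_nf\to f\) in \(L^2\). Therefore
\[
 \|f-E_mf\|_2^2\leq K\sum_{n>m}n^{-2}\leq K/m
 \qquad(f\in\Lambda,\ m\geq1).
\]
Since \(E_m[\Lambda]\) is a bounded subset of a finite-dimensional space,
\(\Lambda\) is totally bounded in \(L^2\). The \(L^1\) and \(L^2\)
topologies agree on functions with values in \([0,1]\), so \(\Lambda\) is
compact in both.

For \(v_n\in\Omega_n\), the functions \(\theta_n(\{v_n\})\) are nonconstant
and depend on different coordinates. Hence \(\Lambda\) is
infinite-dimensional. By Keller's theorem, an infinite-dimensional compact
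convex subset of a Hilbert space is homeomorphic to the Hilbert cube
\cite{Keller31}.
\end{proof}

\subsection{A covering lemma}

The following lemma is an elementary substitute for the Kneser-type theorem
of Alon, Frankl and Lov\'asz \cite{AFL86}. The number \(q\) in it does not
depend on the number of colours.

\begin{lemma}\label{lem:cover}
Let \(0<p<1\), and let \(q\geq1\) be an integer with \((1-p)^q\leq p\).
Suppose that the nonempty subsets of a finite set \(V\) are coloured with
\(r\) colours, where \(2^r\leq p|V|\). Then there are nonempty sets
\(A_1,\ldots,A_q\) of one colour such that
\[
 |A_i|\leq2p|V|\quad(1\leq i\leq q),\qquad
 |V\setminus(A_1\cup\cdots\cup A_q)|\leq p|V|.
\]
\end{lemma}
\begin{proof}
Call \(A\subseteq V\) \emph{small} if \(0<|A|\leq2p|V|\). We claim that
some colour \(k\) has the following property: for each \(B\subseteq V\),
there is a small set \(A\) of colour \(k\) with \(|A\cap B|\geq p|B|\).

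If not, choose for every colour \(k\) a set \(B_k\) such that
\(|A\cap B_k|<p|B_k|\) for all small \(A\) of colour \(k\). The sets
\(B_k\) divide \(V\) into at most \(2^r\) nonempty atoms. Form \(A\) by
taking \(\lceil p|Z|\rceil\) points from each atom \(Z\). Then
\[
 0<|A|\leq p|V|+2^r\leq2p|V|,\qquad
 |A\cap B_k|\geq p|B_k|\quad\text{for all }k.
\]
This is impossible when \(k\) is the colour of \(A\), and the claim
follows.

Choose \(A_1,\ldots,A_q\) successively, applying the claim each time to the
set of points not yet covered. At most \((1-p)^q|V|\leq p|V|\) points
remain.
\end{proof}

For \(n\geq1\), put \(p_n=1/(nd^n)\), choose an integer \(q_n\geq1\) with
\((1-p_n)^{q_n}\leq p_n\), and put \(\delta_n=1/(nq_n)\). These numbers are
fixed before the graphs \(\Omega_n\) are chosen.

\begin{proposition}\label{prop:collapse}
Let \(\sigma\) be a subadditive pseudometric on the free semilattice on
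\(\Omega_n\), and suppose that
\[
 2^{c(\sigma,\delta_n)}\leq p_n|\Omega_n|.
\]
Then some nonempty set \(B\subseteq\Omega_n\) satisfies
\[
 \|\theta_n(B)\|_1\leq\frac3n,\qquad\sigma(B,\Omega_n)\leq\frac1n.
\]
\end{proposition}
\begin{proof}
Colour the nonempty subsets of \(\Omega_n\) with \(c(\sigma,\delta_n)\)
colours so that each colour class has \(\sigma\)-diameter at most
\(\delta_n\). Apply Lemma~\ref{lem:cover} with \(p=p_n\) and \(q=q_n\), and
put
\[
 U=A_1\cup\cdots\cup A_{q_n},\qquad R=\Omega_n\setminus U,\qquad
 B=A_1\cup R.
\]
Then \(|B|\leq3p_n|\Omega_n|\), so \eqref{eq:theta} gives
\(\|\theta_n(B)\|_1\leq3p_nd^n=3/n\). By subadditivity and
\eqref{eq:idempotent},
\[
 \sigma(\Omega_n,B)=\sigma(U\cup R,A_1\cup R)
 \leq\sigma(U,A_1)\leq q_n\delta_n=\frac1n.
\]
The first inequality is trivial when \(R\) is empty.
\end{proof}

\subsection{Homomorphisms into semigroups of small weight}

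\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a family \(\RR\) for \(T\) as in Lemma~\ref{lem:pseudo}, with
\(|\RR|<\dd\). For \(\rho\in\RR\) and \(j\geq1\), define
\[
 g_{\rho,j}(n)=nd^n\,2^{c(\rho,\delta_n)^j}\qquad(n\geq1).
\]
There are fewer than \(\dd\) such functions, since \(\dd\) is uncountable.
By \eqref{eq:undominated}, we can choose expanders \(\Omega_n\) with
\(|\Omega_n|\geq nd^n\) such that, for every \(\rho\in\RR\) and \(j\geq1\),
\begin{equation}\label{eq:large}
 2^{c(\rho,\delta_n)^j}\leq p_n|\Omega_n|
 \qquad\text{for infinitely many }n.
\end{equation}
Let \(\Lambda\) be the associated lattice. Lemma~\ref{lem:compact} gives
its topological properties.

(a) Let \(h:(\Lambda,\vee)\to T\) be a continuous homomorphism, and fix
\(\rho\in\RR\). The pullback \(\sigma_n\) of \(\rho\) along the
homomorphism \(h\theta_n\) is subadditive, and
\(c(\sigma_n,\delta_n)\leq c(\rho,\delta_n)\). By \eqref{eq:large} with
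\(j=1\), Proposition~\ref{prop:collapse} applies for infinitely many \(n\).
For these \(n\) we obtain \(f_n\in\Lambda\) with
\[
 \|f_n\|_1\leq3/n,\qquad\rho(h(f_n),h(1))\leq1/n.
\]
Continuity gives \(\rho(h(0),h(1))=0\). As \(\RR\) separates points,
\(h(0)=h(1)\). For every \(f\in\Lambda\), it follows that
\[
 h(f)=h(f\vee0)=h(f)h(0)=h(f)h(1)=h(f\vee1)=h(1).
\]
Thus \(h\) is constant. Composition with \(f\mapsto1-f\) gives the same
conclusion for \((\Lambda,\wedge)\).

(b) Let \(X\) be the free semilattice on the disjoint union of the sets
\(\Omega_n\). Let \(\beta:X\to(\Lambda,\vee)\) be the homomorphism that
sends each generator \(v\in\Omega_n\) to \(\theta_n(\{v\})\). Then
\(\beta(A)=\theta_n(A)\) for nonempty \(A\subseteq\Omega_n\).

Suppose that \(T\) is adequate for \(X\), and write \(\beta=\pi e\) as in
Definition~\ref{def:adequate}. Apply Lemma~\ref{lem:uniform} to \(\pi\)
with \(\varepsilon=1/2\), obtaining \(\rho\), \(J\) and \(\delta\). The
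pseudometric
\[
 \sigma(A,A')=\max_{\gamma\in J}\rho(\gamma(A),\gamma(A'))
\]
on \(X\) is subadditive, and
\[
 c(\sigma,\delta_n)\leq c(\rho,\delta_n)^{|J|},\qquad
 \sigma(A,A')\leq\delta\ \Longrightarrow\
 \|\beta(A)-\beta(A')\|_1<1/2.
\]
Choose \(n>\max\{6,1/\delta\}\) satisfying \eqref{eq:large} with \(j=|J|\).
Proposition~\ref{prop:collapse}, applied to the restriction of \(\sigma\),
gives \(B\subseteq\Omega_n\) with
\[
 \|\theta_n(B)\|_1<1/2,\qquad\|1-\theta_n(B)\|_1<1/2.
\]
This contradicts \(\|1\|_1=1\).

Finally, let \(T\) be a compact lattice of weight less than \(\dd\), and
choose \(\Lambda\) for the semigroup \((T,\vee)\). Let \(X\) be the free
distributive lattice on the same generators, and define the lattice
homomorphism \(\beta:X\to\Lambda\) by the same values. Identify each
nonempty \(A\subseteq\Omega_n\) with \(\bigvee A\in X\). Lattice
homomorphisms preserve joins, so the proof of (b) applies without change.
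\end{proof}

\section{Embeddings into monoids of nonexpansive maps}\label{sec:monoids}

We now construct compact metrizable monoids \(M_g\), for \(g\in\NN^\NN\),
such that each compact metrizable semigroup embeds into \(M_g\) whenever
\(g\) is large enough. The argument combines the function spaces of
Gromov's compactness theorem \cite{Gromov81} with McShane's extension
formula \cite{McShane34}.

For a compact metric space \(Y\), let \(\Lip(Y)\) be the set of
\(1\)-Lipschitz functions \(Y\to[0,1]\), with the supremum metric. For
\(g\in\NN^\NN\), put
\[
 Z_g=\prod_{n\geq0}\{0,\ldots,g(n)\},
\]
where two sequences that first differ at \(n\) have distance \(2^{-n}\).
Let \(M_g\) be the monoid of nonexpansive self-maps of \(\Lip(Z_g)\), again
with the supremum metric. The Arzel\`a--Ascoli theorem shows that
\(\Lip(Z_g)\) and \(M_g\) are compact. The metric of \(M_g\) is subadditive
and bounded by \(1\).

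\begin{lemma}\label{lem:surjection}
Let \(Y\) be a nonempty compact metric space of diameter at most \(1\).
There is \(g_0\in\NN^\NN\) such that \(Y\) is a nonexpansive image of
\(Z_g\) whenever \(g\geq g_0\) pointwise.
\end{lemma}
\begin{proof}
Choose \(g_0(n)\) so that \(Y\) is covered by \(g_0(n)+1\) closed sets of
diameter at most \(2^{-n-1}\). For \(g\geq g_0\), list such a cover as
\(Y_{n,0},\ldots,Y_{n,g(n)}\), with repetitions allowed.

Define nonempty closed sets \(H_s\), indexed by the finite initial segments
of elements of \(Z_g\). Put \(H_\varnothing=Y\). If \(s\) has length \(n\),
let \(H_{si}=H_s\cap Y_{n,i}\) when this set is nonempty, and otherwise let
\(H_{si}\) be a one-point subset of \(H_s\). Then \(H_s=\bigcup_iH_{si}\),
and \(H_s\) has diameter at most \(2^{-n}\). The map that sends \(z\) to
the unique point of \(\bigcap_nH_{z|n}\) is onto and nonexpansive.
\end{proof}

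\begin{theorem}\label{thm:monoid}
For every compact metrizable semigroup \(S\), there is \(g_0\in\NN^\NN\)
such that \(M_g\) contains a copy of \(S\) for all \(g\geq g_0\).
\end{theorem}
\begin{proof}
Give \(S\) a compatible subadditive metric \(\rho\leq1\), and place the new
identity of \(S^1\) at distance \(1\) from every point of \(S\).
Translations of \(S^1\) are then nonexpansive. The semigroup \(S\) acts on
\(\Lip(S^1)\) by the nonexpansive maps
\[
 (L_af)(u)=f(ua),\qquad L_aL_b=L_{ab}.
\]
Moreover,
\begin{equation}\label{eq:isometric}
 \sup_{f\in\Lip(S^1)}\|L_af-L_bf\|_\infty=\rho(a,b).
\end{equation}
The inequality \(\leq\) follows from \(\rho(ua,ub)\leq\rho(a,b)\). Equality
is attained at \(f=\rho(\cdot,a)\) and \(u=1\).

Take \(g_0\) for \(Y=S^1\) from Lemma~\ref{lem:surjection}. For
\(g\geq g_0\), let \(\tau:Z_g\to S^1\) be a nonexpansive surjection. Define
\begin{align*}
 i&:\Lip(S^1)\to\Lip(Z_g),& i(f)&=f\circ\tau,\\
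 r&:\Lip(Z_g)\to\Lip(S^1),& r(\varphi)(u)&=
 \min_{z\in Z_g}\bigl(\varphi(z)+\rho(u,\tau(z))\bigr).
\end{align*}
The function \(r(\varphi)\) is \(1\)-Lipschitz. Its values lie in
\([0,1]\), as one sees by choosing \(z\) with \(\tau(z)=u\). The map \(i\)
is an isometric embedding, and \(r\) is nonexpansive. For
\(f\in\Lip(S^1)\), we have \(f(u)\leq f(\tau(z))+\rho(u,\tau(z))\), with
equality when \(\tau(z)=u\). Hence \(ri\) is the identity.

It follows that \(a\mapsto iL_ar\) is a homomorphism \(S\to M_g\). Since
\(r\) is onto and \(i\) is isometric, this homomorphism is isometric by
\eqref{eq:isometric}.
\end{proof}

\section{Embeddings into one semilattice}\label{sec:semilattice}

Two subsemilattices of \(M_g\) need not commute with each other, so
Theorem~\ref{thm:monoid} does not yet give a universal semilattice. The
following result supplies the missing step.

\begin{theorem}\label{thm:semilattice}
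Let \(M\) be a compact monoid with a compatible subadditive metric
\(\rho\leq1\). There is a compact metric semilattice \(T(M)\) with identity
that contains an isometric copy of every closed subsemilattice of \(M\).
\end{theorem}

We form the coproduct of all closed subsemilattices of \(M\) and evaluate
its elements in \(M\) by multiplying their components in a fixed order.
After a cut-off, this evaluation has a totally bounded family of
translates, and \(T(M)\) is the resulting completion. Compactifying by
means of translations is the standard construction of almost periodic
compactifications \cite{dLG61}; Chen applies it to the join translations of
a continuous frame \cite[Section~3]{Chen26}. The logarithmic cut-off adapts
the device used in Lawson's examples \cite{Lawson70}.

\subsection{Ordered products}

Let \(\PP\) be the set of closed subsemilattices of \(M\), with the
Hausdorff metric. It is totally bounded and has diameter at most \(1\). Put
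\[
 \varepsilon_n=8^{-n^2},\qquad\eta_n=2^{n+2}\varepsilon_n\qquad(n\geq0).
\]
Since \(\varepsilon_{n+1}=2^{-6n-3}\varepsilon_n\), we have
\begin{equation}\label{eq:eta}
 \eta_{n+1}\leq\varepsilon_n.
\end{equation}
Choose finite partitions \(\CC_n\) of \(\PP\) into nonempty cells of
diameter at most \(\varepsilon_n\), with \(\CC_0=\{\PP\}\) and with
\(\CC_{n+1}\) refining \(\CC_n\). Order the children of each cell. Distinct
members of \(\PP\) eventually lie in different cells, so the lexicographic
order is a linear order on \(\PP\) in which every cell is an interval. For
each cell \(C\), choose \(S_C\in C\) and put \(S_C^+=S_C\cup\{1\}\). This
is a commutative submonoid of \(M\).

Let \(W\) be the set of functions \(w\) with finite domain
\(\dom w\subseteq\PP\) such that \(w(S)\in S\) for all \(S\in\dom w\). The
product \(wu\) has domain \(\dom w\cup\dom u\). Its value at \(S\) is
\(w(S)u(S)\) if both are defined, and is the defined one otherwise. Then
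\(W\) is a semilattice whose identity is the empty function.

For a cell \(C\), let \(\pi_C(w)\in M\) be the product, in increasing order
of \(S\), of the elements \(w(S)\) with \(S\in C\cap\dom w\). An empty
product is \(1\). Write \(\pi=\pi_\PP\). Cells are intervals, so
\(\pi_C(w)\) is the ordered product of the elements \(\pi_D(w)\), where
\(D\) ranges over the subcells of \(C\) at any fixed finer level.

Let \(\nu_n(w)\) be the number of cells of \(\CC_n\) that meet \(\dom w\).
Then
\begin{equation}\label{eq:nu}
 \max\{\nu_n(w),\nu_n(u)\}\leq\nu_n(wu)\leq\nu_n(w)+\nu_n(u).
\end{equation}
Call \(w\) \emph{thin} if \(\nu_n(w)\leq2^n\) for all \(n\).

\begin{lemma}\label{lem:approx}
Suppose that \(wu\) is thin. For \(n\geq0\) and \(C\in\CC_n\), both
\(\pi_C(w)\) and \(\pi_C(u)\) lie within \(\eta_n\) of \(S_C^+\), and
\begin{equation}\label{eq:approx}
 \rho\bigl(\pi_C(wu),\,\pi_C(w)\pi_C(u)\bigr)\leq8\eta_n.
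\end{equation}
\end{lemma}
\begin{proof}
For all sufficiently large \(n\), each cell \(C\in\CC_n\) contains at most
one member of \(\dom(wu)\). For such \(n\), the left side of
\eqref{eq:approx} vanishes. Also, \(\pi_C(w)\) and \(\pi_C(u)\) belong to
\(S\cup\{1\}\) for some \(S\in C\), so they lie within
\(\varepsilon_n\leq\eta_n\) of \(S_C^+\).

We proceed by downward induction. Assume the assertion at level \(n+1\),
and let \(C\in\CC_n\). Let \(D_1<\cdots<D_k\) be the children of \(C\) that
meet \(\dom(wu)\). Thinness gives \(k\leq2^{n+1}\). Put
\(x_i=\pi_{D_i}(w)\) and \(y_i=\pi_{D_i}(u)\). These points lie within
\(\eta_{n+1}\) of \(S_{D_i}^+\), and the Hausdorff distance from
\(S_{D_i}\) to \(S_C\) is at most \(\varepsilon_n\). By \eqref{eq:eta},
there are \(x_i',y_i'\in S_C^+\) with
\[
 \rho(x_i,x_i')\leq2\varepsilon_n,\qquad
 \rho(y_i,y_i')\leq2\varepsilon_n.
\]
Since \(2k\varepsilon_n\leq\eta_n\), subadditivity gives
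\begin{equation}\label{eq:near}
 \rho\Bigl(\pi_C(w),\prod_ix_i'\Bigr)\leq\eta_n,\qquad
 \rho\Bigl(\pi_C(u),\prod_iy_i'\Bigr)\leq\eta_n.
\end{equation}
Both products belong to \(S_C^+\), which proves the first assertion.

For the second, we have the three estimates
\begin{align*}
 \rho\Bigl(\pi_C(wu),\prod_ix_iy_i\Bigr)
 &\leq8k\eta_{n+1}\leq8k\varepsilon_n\leq4\eta_n,\\
 \rho\Bigl(\prod_ix_iy_i,\prod_ix_i'y_i'\Bigr)
 &\leq4k\varepsilon_n\leq2\eta_n,\\
 \rho\Bigl(\prod_ix_i'\prod_iy_i',\,\pi_C(w)\pi_C(u)\Bigr)&\leq2\eta_n.
\end{align*}
The first uses the inductive hypothesis, and the last uses
\eqref{eq:near}. Commutativity of \(S_C^+\) gives
\(\prod_ix_i'y_i'=\prod_ix_i'\prod_iy_i'\). Adding the estimates proves
\eqref{eq:approx}.
\end{proof}

If \(wu\) is thin, at most \(2^n\) cells of \(\CC_n\) meet its domain, and
the other cells contribute only identity factors. Consequently
\begin{equation}\label{eq:global}
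 \rho\Bigl(\pi(wu),\prod_{C\in\CC_n}\pi_C(w)\pi_C(u)\Bigr)
 \leq2^n\cdot8\eta_n=2^{2n+5}\varepsilon_n.
\end{equation}

\subsection{The completion}

For \(m\geq1\) and \(w\in W\), define
\[
 \ell_m(w)=\frac1m\log_2\max\{1,\nu_m(w)\},\qquad
 \chi(w)=\max\Bigl\{0,\,1-\sup_{m\geq1}\ell_m(w)\Bigr\}.
\]
The number \(\chi(w)\) depends only on \(\dom w\). It equals \(1\) when
\(\dom w\) has at most one element, and \(\chi(w)>0\) implies that \(w\) is
thin. By \eqref{eq:nu},
\begin{equation}\label{eq:ell}
 \max\{\ell_m(w),\ell_m(u)\}\leq\ell_m(wu)
 \leq\max\{\ell_m(w),\ell_m(u)\}+\frac1m.
\end{equation}
Define \(\Phi:W\to C(M)\) and a pseudometric \(\Delta\) on \(W\) by
\[
 \Phi(w)=\chi(w)\,\rho(\pi(w),\cdot),\qquad
 \Delta(w,w')=\sup_{u\in W}\|\Phi(wu)-\Phi(w'u)\|_\infty.
\]
Then \(\Delta(wv,w'v)\leq\Delta(w,w')\). As \(W\) is commutative,
\(\Delta\) is subadditive. We will use the identity
\(\|\rho(a,\cdot)-\rho(b,\cdot)\|_\infty=\rho(a,b)\).

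\begin{lemma}\label{lem:bounded}
The pseudometric space \((W,\Delta)\) is totally bounded.
\end{lemma}
\begin{proof}
Fix \(n\geq1\), and put \(t_n(w)=\min\{1,\sup_{m>n}\ell_m(w)\}\). Since
\(\CC_n\) is finite and \(M\) is compact, \(W\) can be divided into
finitely many classes such that any two members \(w,w'\) of one class
satisfy the following conditions.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The same cells of \(\CC_n\) meet \(\dom w\) and \(\dom w'\).
\item \(|t_n(w)-t_n(w')|\leq1/n\).
\item \(\rho(\pi_C(w),\pi_C(w'))\leq4^{-n}\) for all \(C\in\CC_n\).
\end{enumerate}
Take \(w,w'\) in one class, and let \(u\in W\). Condition (1) gives
\(\ell_m(wu)=\ell_m(w'u)\) for \(1\leq m\leq n\). By \eqref{eq:ell},
\[
 0\leq t_n(wu)-\max\{t_n(w),t_n(u)\}\leq1/n,
\]
and likewise for \(w'\). Together with (2), this yields
\(|t_n(wu)-t_n(w'u)|\leq2/n\). Hence
\begin{equation}\label{eq:chi}
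 |\chi(wu)-\chi(w'u)|\leq2/n.
\end{equation}

If one of \(\chi(wu)\) and \(\chi(w'u)\) is zero, then \eqref{eq:chi} and
\(\rho\leq1\) give \(\|\Phi(wu)-\Phi(w'u)\|_\infty\leq2/n\).

Otherwise \(wu\) and \(w'u\) are both thin. At most \(2^n\) cells of
\(\CC_n\) then meet \(\dom w\), and \(\pi_C(w)=\pi_C(w')=1\) for the
remaining cells by (1). Applying \eqref{eq:global} twice and using (3), we
obtain
\[
 \rho(\pi(wu),\pi(w'u))\leq2^{2n+6}\varepsilon_n+2^n4^{-n}.
\]
Combining this with \eqref{eq:chi} shows that each class has
\(\Delta\)-diameter at most
\[
 \frac2n+2^{2n+6}\varepsilon_n+2^{-n}.
\]
This bound tends to zero as \(n\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semilattice}]
Let \(T(M)\) be the metric completion of \((W,\Delta)\), with points at
distance zero identified. It is compact by Lemma~\ref{lem:bounded}.
Subadditivity extends the multiplication of \(W\) continuously to \(T(M)\).
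Associativity, commutativity, idempotence and the identity element pass to
the completion.

Fix \(S\in\PP\). For \(x\in S\), let \(w_x\) be the function with domain
\(\{S\}\) and value \(x\). Then \(w_xw_y=w_{xy}\). For any \(u\in W\), the
functions \(w_xu\) and \(w_yu\) have the same domain and differ only at
\(S\), where their values are at distance at most \(\rho(x,y)\). Therefore
\[
 \chi(w_xu)=\chi(w_yu),\qquad\rho(\pi(w_xu),\pi(w_yu))\leq\rho(x,y),
\]
and \(\Delta(w_x,w_y)\leq\rho(x,y)\). Taking \(u\) to be the empty function
gives the reverse inequality, because \(\chi(w_x)=\chi(w_y)=1\). Thus
\(x\mapsto w_x\) induces an isometric homomorphism \(S\to T(M)\).
\end{proof}

\section{The weight characterization}\label{sec:proof}

It remains to take products along a dominating family and to pass from
embeddings to Bohr compactifications.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
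Assume (i). Let \(\mathcal D\subseteq\NN^\NN\) be a pointwise dominating
family of size \(\dd\), and put
\[
 M=\prod_{g\in\mathcal D}M_g,\qquad T=\prod_{g\in\mathcal D}T(M_g).
\]
Both spaces have weight at most \(\dd\). All factors have identities, so
each factor embeds into its product. By Theorem~\ref{thm:monoid}, every
compact metrizable semigroup embeds into \(M_g\) for some
\(g\in\mathcal D\). This proves (ii). If the semigroup is a semilattice,
its copy in \(M_g\) embeds into \(T(M_g)\) by
Theorem~\ref{thm:semilattice}. This proves (iii).

Assume (iii). By Lemma~\ref{lem:pseudo}, the points of a compact
semilattice are separated by its compact metrizable quotients. These
quotients are semilattices, so they embed into the semilattice of (iii).
This gives (iv).

Let \(T\) be as in (iv), and let \(\beta\) be a homomorphism from a
discrete semilattice \(X\) into a compact semigroup. Then
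\(L=\overline{\beta(X)}\) is a compact semilattice. The set \(\Gamma\) of
continuous homomorphisms \(L\to T\) defines an embedding
\(j:L\to T^\Gamma\). Define
\[
 p:T^{\Hom(X,T)}\longrightarrow T^\Gamma,\qquad
 p(z)_\gamma=z_{\gamma\beta}.
\]
This is a continuous homomorphism with \(pe=j\beta\), so it maps
\(\overline{e(X)}\) into the closed set \(j(L)\). The restriction of
\(j^{-1}p\) to \(\overline{e(X)}\) is the factorization required in
Definition~\ref{def:adequate}. Hence (v) holds, and (vi) follows at once.

If \(\kappa<\dd\), then Theorem~\ref{thm:lower}(b) excludes (vi).
Theorem~\ref{thm:lower}(a) excludes (ii), since \((\Lambda,\vee)\) is a
compact metrizable semigroup with more than one point. Each of (ii) and
(vi) therefore implies (i).
\end{proof}

\appendix
\section{Extreme points and convex neighbourhoods}

An element \(f\) of a lattice is \emph{join-irreducible} if \(f=g\vee h\)
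implies \(f\in\{g,h\}\). These are the extreme points for the convexity
whose convex sets are the join-subsemilattices. Poncet's Krein--Milman
theorem states that a compact locally convex semilattice is the closed
convex hull of its extreme points \cite[Theorem~4.3]{Poncet14}.

A sublattice of \(L^1\) is also a median metric space, with median
\[
 m(f,g,h)=(f\wedge g)\vee(g\wedge h)\vee(h\wedge f).
\]
A subset \(C\) is \emph{median-convex} if \(m(f,g,h)\in C\) whenever
\(f,g\in C\). Fioravanti's theory of Roller compactifications treats
complete median spaces that have compact intervals and are locally convex
in this sense \cite{Fioravanti20}.

The lattices of Section~\ref{sec:lower} show that local convexity cannot be
dropped from the first result and does not follow from the other hypotheses
in the second. Compact distributive lattices that are not locally convex go
back to \cite{Lawson70}. The related comparison of compactness with
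complete distributivity for lattices of commuting projections is the
subject of \cite{DP90}.

\begin{proposition}
Let \(\Lambda\) be any of the lattices of Section~\ref{sec:lower}. Its only
join-irreducible element is \(0\), and its only meet-irreducible element is
\(1\). The only median-convex subset of \(\Lambda\) with nonempty interior
is \(\Lambda\).
\end{proposition}
\begin{proof}
For \(v\in\Omega_n\), write \(b_v=\theta_n(\{v\})\). By \eqref{eq:theta}
and \(|\Omega_n|\geq nd^n\),
\[
 \|b_v\|_1\leq1/n,\qquad\bigvee_{v\in\Omega_n}b_v=1.
\]
If \(f\) is join-irreducible, then \(f=\bigvee_{v\in\Omega_n}(f\wedge b_v)\)
gives \(f\leq b_v\) for some \(v\in\Omega_n\). Thus \(\|f\|_1\leq1/n\) for
every \(n\), and \(f=0\). The assertion about meets follows by symmetry.

Let \(C\) be median-convex with an interior point \(f\). Since
\(m(g,h,1)=g\vee h\) and \(m(g,h,0)=g\wedge h\), the set \(C\) is a
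sublattice. For large \(n\), it contains \(f\vee b_v\) and
\(f\wedge(1-b_v)\) for every \(v\in\Omega_n\). Taking the join of the first
family and the meet of the second gives \(0,1\in C\). Hence
\(g=m(0,1,g)\in C\) for all \(g\in\Lambda\).
\end{proof}

\end{document}
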